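# Classical Scaling of Quantum Wakes behind Elliptical Obstacles in Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Stagg, Parker and Barenghi indicate that an elliptical obstacle in a condensate sheds clusters of like-signed vortices which imitate a classical wake. We prove from the time-dependent Gross–Pitaevskii equation that such clusters must form at a large, sufficiently elongated hard obstacle, and we determine the order of their strength. For half-width $d$ and speed $v$ well below the sound speed, the energy of the starting wake lies between two fixed multiples of $(v^2d)^{4/3}t^{2/3}$. Each pole carries a cluster with circulation at least of order $(v^2d)^{2/3}t^{1/3}$. These are the classical similarity laws, and the constants do not involve Planck's constant. For large enough ellipticity the clusters reach order $vd/\kappa$ quanta, and the mean drag coefficient during the start is of order one. Corresponding results hold for regular three-dimensional flows past a spheroid.

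## 1. Introduction

Many quantized vortices, each of circulation $\kappa$, are expected to act together like classical vorticity. For suitably prepared vortices already present in the fluid, Jerrard and Spirn [1] and Serfaty [2] have justified this by deriving the Euler equation from the Gross–Pitaevskii equation (GPE). A wake raises a further question, because the obstacle must first create the vortices in classical quantity and separate them by sign.

In an ordinary fluid, a plate of half-width $d$ started broadside at speed $v$ rolls up a vortex at each edge. Similarity theory [3, 4] gives its size and circulation, up to constant factors, as

$$\ell(t)=(v^2d)^{1/3}t^{2/3},\qquad \Gamma(t)=(v^2d)^{2/3}t^{1/3}.$$

For a superfluid, Stagg, Parker and Barenghi [5] found numerically that elliptical obstacles produce classical-looking wakes, with clusters that grow with the size, speed and ellipticity $\varepsilon$. They attributed this to a reduced critical velocity, estimated as $v_c/c=[\frac32(1+\varepsilon)^2-\frac12]^{-1/2}$, where $c$ is the sound speed. Later simulations identified a superfluid Reynolds number [6] and a universal drag law [7], and cluster shedding has been observed [8]. Other studies treat the critical velocities of plates and corners [9, 10] and stationary wakes of one or two vortex pairs [11]. Closest to our problem, Musser *et al.* [12] predicted the number of starting vortices of an airfoil from a phenomenological nucleation rule with a fitted length.

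Rigorous work with obstacles covers the semiclassical limit before singularities form [13], steady states with isolated vortices [14], and the non-existence of steady subsonic potential flow around certain bodies with corners [15]. We know of no derivation from the GPE of a wake of classical strength.

Here we give one, with no nucleation rule and no point-vortex approximation. Potential flow turns around a thin edge only with the help of a suction force of order $v^2d$ [16], whereas a hard wall can only push on a condensate. We show that the missing force builds a wake at the classical rate. To control the flow we use a modulated energy, as in [2, 13], but with a family of reference flows that are cut off near the poles.

## 2. Model

We set the healing length, the sound speed and the bulk density to one, so that $\kappa=2\pi$. The obstacle is the hard ellipse $\varepsilon^2x^2+y^2\le d^2$ with $\varepsilon\ge2$, the idealization used for the analytical estimates of [5]. It moves along $+x$ at speed $v\le1/3$. In its frame,

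$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+(\rho-1)\Psi+iv\,\partial_x\Psi\ \text{ in }\Omega,\qquad \Psi=0\ \text{ on }\partial\Omega, \tag{1}$$

where $\Omega$ is the fluid region and $\rho=|\Psi|^2$. We consider strong solutions, with $\Psi-1$ continuous in time in $H^2(\Omega)$. In two dimensions these are unique and global (Appendix A).

**Balance laws.** Let $j=\mathrm{Im}(\bar\Psi\nabla\Psi)$, and let $n$ be the normal pointing into the fluid. The wall pressure is $p=\frac12|\partial_n\Psi|^2\ge0$, the drag is $D=\oint p\,n_x$, and the energy is $H=\frac12\int[|\nabla\Psi|^2+(\rho-1)^2]$. Then

$$\partial_t\rho+\nabla\cdot(j-v\rho e_x)=0,\qquad \dot H=vD, \tag{2}$$

and, for a smooth field $X$ of bounded support,

$$\frac{d}{dt}\int j\cdot X=\int\Big[\mathrm{Re}(\partial_k\bar\Psi\,\partial_l\Psi)\,\partial_lX_k-v\,j\cdot\partial_xX+\tfrac12\rho^2\,\nabla\!\cdot\!X+\tfrac14\nabla\rho\cdot\nabla(\nabla\!\cdot\!X)\Big]+\oint p\,X\cdot n. \tag{3}$$

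**Cluster charge.** The charge of a disc $B\subset\Omega$ is

$$N(B)=\frac1{2\pi}\oint_{\partial B}\hat\jmath\cdot dl,\qquad \hat\jmath=\frac{j}{\max(\rho,1/4)}. \tag{4}$$

If $\rho\ge1/4$ on $\partial B$, this is the number of positive vortices in $B$ minus the number of negative ones. If the circle cuts a core, it is the winding number of $\Psi-z$ averaged over complex $|z|<1/2$. Such regularized currents are standard in Ginzburg–Landau theory. A large $|N|$ means a large excess of one sign, which vortex–antivortex pairs inside $B$ cannot supply.

**Scales.** We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $v,d,\varepsilon,t$ and the solution, and $a\asymp b$ if this holds both ways. Unlabelled norms are $L^2$ norms. Put

$$F=v^2d,\qquad r=\frac d{\varepsilon^2},\qquad \tau_L=\frac{L^{3/2}}{F^{1/2}},\qquad \ell_*=\min\Big(d,\frac{F^3}{r^2}\Big)=d\min(1,\varepsilon^4v^6).$$

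Here $r$ is the radius of curvature at the poles $(0,\pm d)$. In our units $F$ measures both the classical suction and the size of the region where potential flow would be supersonic. Note that $\tau_{\ell(t)}=t$ and $\Gamma^2=F\ell$.

**Wake energy.** Let $\zeta=y+ix$, $f=d\sqrt{1-\varepsilon^{-2}}$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The incompressible potential flow past the ellipse is [17]

$$W=v\nabla^\perp S=v(\nabla\varphi-e_x),\qquad S=\mathrm{Re}\,\frac{\varepsilon\sqrt{\zeta^2-f^2}-\zeta}{\varepsilon-1}.$$

The stream function $S$ has the sign of $y$ and vanishes on the wall, where $|W|=(1+\varepsilon)v|n_y|$. If $s$ is the distance to the nearer focus, then in $\Omega$, for $0\le k\le3$ (Appendix A),

$$|\nabla^kS|+|\nabla^k\varphi|\lesssim d^{1/2}s^{1/2-k}\ \ (s\le d),\qquad |\nabla^k\varphi|\lesssim d^2s^{-1-k}\ \ (s\ge d). \tag{5}$$

Fix a smooth even cutoff $\eta$, equal to $1$ on $[0,1]$, decreasing on $[1,2]$ and zero beyond. For $F\le L\le d/8$ define

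$$A_L=v\nabla^\perp\big[(1-\eta(s/L))S\big],\quad u_L=A_L+ve_x,\quad \rho_L=1+\tfrac12(v^2-|A_L|^2),\quad m_L=j-\rho u_L,$$

$$E_L=\frac12\int\Big[|(\nabla-iu_L)\Psi|^2+(\rho-\rho_L)^2\Big].$$

The field $A_L$ is divergence-free and tangent to the wall, and it equals $W$ for $s\ge2L$. By (5), $|A_L|\lesssim(F/L)^{1/2}\le1$.

When $L=F$ we write simply $A,u,m,E$. We call $E$ the *wake energy*: it is the energy of the departure from potential flow, with the supersonic region cut out of the reference flow.

## 3. Results: Two-Dimensional Wakes

### 3.1 The starting wake of an elliptical obstacle

**Theorem 1.** *There is an absolute constant $K$ with the following property. Let $F\ge K$, let $\Psi$ solve (1), and let $t$ be any time at which*

$$K\big(F+E(0)/F\big)\le\ell(t)\le\ell_*/K. \tag{6}$$

*Then, with $\ell=\ell(t)$ and $\Gamma=\Gamma(t)$:*

*(a) $E(t)\asymp\Gamma^2=(v^2d)^{4/3}t^{2/3}$.*

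*(b) Within distance $\lesssim\ell$ of each pole there is a disc $B\subset\Omega$ of radius $\asymp\ell$ with $|N(B)|\gtrsim\Gamma$.*

*(c) At one pole at least, there is such a disc with the classical sign: positive for $y>0$, negative for $y<0$. If the initial state is even in $y$, this holds at both poles.*

*(d) The order $\Gamma$ is optimal in mean square. For discs $B_a\subset\Omega$ of a fixed radius $\asymp\ell$, with centres $a$ within distance $\lesssim\ell$ of a pole, $\ell^{-2}\int N(B_a)^2\,d^2a\lesssim\Gamma^2$.*

Section 3.5 gives vortex-free initial states for which (6) can be met at speeds down to a fixed multiple of $v_c$. The next result covers the protocol of [5], in which the obstacle is accelerated through a condensate at rest. Fix a smooth $g$ with $0\le g\le1$, $g(-1)=0$ and $g=1$ on $[0,\infty)$.

**Theorem 2.** *There are $\alpha,v_0>0$, depending only on $g$, with the following property. Let $\varepsilon^{-2/3}\le v\le v_0$ and $F\ge1/v_0$. Let the obstacle have speed $v\,g(t/\tau)$, where $\tau=\alpha^{3/2}d/v$. Start from any state with $H(-\tau)\le\alpha v^2d^2$, for example the ground state. Put $T=K^{-3/2}d/v$.*

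*Then (6) holds for $T/2\le t\le T$. At these times $E\asymp v^2d^2$, and each pole carries a cluster with $|N|\gtrsim vd$. Moreover, the weighted mean drag satisfies*

$$\bar D=\frac2T\int_0^T\Big(1-\frac tT\Big)D\,dt\asymp v^2d.$$

We prove Theorem 1 in Sections 3.2–3.4 and Theorem 2 in Appendix B.

### 3.2 Growth of the wake energy

We have $|\rho_L|\lesssim1$ and $|m_L|+|\nabla\rho|\lesssim\sqrt\rho\,|(\nabla-iu_L)\Psi|$. Writing $\rho=\rho_L+(\rho-\rho_L)$, the Cauchy–Schwarz inequality gives, for any field $Z$,

$$\int\rho|Z|^2\lesssim\|Z\|^2+E_L^{1/2}\|Z\|_\infty\|Z\|, \tag{7}$$

$$\int|Z|\big(|m_L|+|\nabla\rho|\big)\lesssim\Big(E_L\int\rho|Z|^2\Big)^{1/2}\lesssim E_L^{1/2}\|Z\|+E_L\|Z\|_\infty. \tag{8}$$

**Lemma 1.** *For $F\le L\le d/8$,*

$$E_L+FL\asymp E+FL,\qquad |\dot E_L|\lesssim(E_L+FL)/\tau_L.$$

*Proof.* By (5), $Z=A-A_L$ satisfies $\|Z\|_\infty\lesssim1$ and $\|\rho_F-\rho_L\|^2\lesssim\|Z\|^2\lesssim FL$. The first statement follows from (7) and the triangle inequality.

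For the second, put $k=\frac12|u_L|^2+1-\rho_L$. Expanding the squares gives

$$E_L=H-\int u_L\cdot j+\int(\rho-1)k+\text{const}.$$

We differentiate using (2), and (3) with $X=u_L$. The wall terms cancel because $u_L\cdot n=vn_x$. Let $\Pi=\mathrm{Re}\,[\overline{(\nabla-iu_L)\Psi}\otimes(\nabla-iu_L)\Psi]$, so that

$$\mathrm{Re}(\nabla\bar\Psi\otimes\nabla\Psi)=\Pi+u_L\otimes m_L+m_L\otimes u_L+\rho\,u_L\otimes u_L. \tag{9}$$

With $j-v\rho e_x=m_L+\rho A_L$, we find

$$\frac d{dt}\Big(H-\int u_L\cdot j\Big)=-\int\Big[\Pi:\nabla A_L+m_L\cdot(A_L\cdot\nabla)A_L+(m_L+\rho A_L)\cdot\nabla\tfrac12|u_L|^2\Big].$$

Now add $\frac d{dt}\int(\rho-1)k=\int(m_L+\rho A_L)\cdot\nabla k$ and use $\int\rho_LA_L\cdot\nabla\rho_L=0$. The result is

$$\dot E_L=-\int\Pi:\nabla A_L-\int m_L\cdot R-\int(\rho-\rho_L)\,A_L\cdot\nabla\rho_L, \tag{10}$$

where $R=(A_L\cdot\nabla)A_L+\nabla\rho_L$.

The field $R$ vanishes wherever $A_L$ is irrotational, so it is supported in $L\le s\le2L$. By (5),

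$$\|\nabla A_L\|_\infty+\|R\|_\infty\lesssim\frac1{\tau_L},\qquad \|R\|+\|A_L\cdot\nabla\rho_L\|\lesssim\frac FL=\frac{\sqrt{FL}}{\tau_L}.$$

Applying (8) to (10) completes the proof. ∎

### 3.3 Loss of suction at the poles

We next show that the fluid near a pole gains transverse momentum for as long as the wake is weak. Let $q=d-y$ be the depth below the upper pole, and put

$$G(x,y)=x\,\eta(x/L)\,\eta(q/L).$$

**Lemma 2.** *There are absolute constants $\beta,c_0,K_0>0$ with the following property. Let $F\ge K_0$ and $K_0F\le L\le\ell_*/K_0$. Then there is a field $X$, supported within distance $\lesssim L$ of the upper pole, with*

$$|X-\nabla^\perp G|\lesssim(F/L)^{1/2}+r/F, \tag{11}$$

*such that $P=\int[m+(\rho-\rho_F)A]\cdot X$ obeys $\dot P\ge c_0F$ whenever $E\le\beta FL$.*

*Proof.* The hypotheses imply $F/r\ge K_0$. Let $h=\delta F$, with $\delta$ small and $K_0$ large compared with $\delta^{-3}$. Then $1\le h\le L/2$.

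*Construction of $X$.* The half-thickness of the ellipse is $w(q)=\sqrt{2dq-q^2}/\varepsilon$. For $0<q\le d$,

$$w\le\sqrt{2rq},\qquad 0\le w'\le\sqrt{r/q},\qquad |w''|\le r^{1/2}q^{-3/2}.$$

Put $q_0=h^2/4r$, which exceeds $3F$. For $q\le2L$ define $b(q)$ by $b=0$ for $q\le q_0$ and $b'=(1-\eta(q/q_0))w'$ otherwise. Then $0\le w-b\le h$ and $0\le b'\le w'$ for $q>0$. Also

$$b'\le2r/h\le1,\qquad |b''|\lesssim r^2/h^3\le1/L,$$

where the last step uses $L\le F^3/(K_0r^2)$.

On the side $\pm x\ge0$ let $\tilde x=x\mp b(q)$, and define

$$\tilde X=\Big(-\big(1-\eta(\tilde x/h)\big)\,\partial_yG,\ \partial_xG\Big),\qquad X=\big(\tilde X_x\mp b'\tilde X_y,\ \tilde X_y\big),$$

with the derivatives of $G$ evaluated at $(\tilde x,y)$. This field is smooth in $\Omega$, since the obstacle separates the two sides wherever $b\ne0$. It has four properties.

1. $|X|\lesssim1$ and $|\nabla X|\lesssim1/L$. Also $|X-\nabla^\perp G|\lesssim b/L+b'+h/L$, which gives (11) once $\delta$ is fixed.
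2. $X=e_y$ for $|x|,|q|\le3F$. This square contains the upper region $s\le2F$, so $A=W$ wherever $\nabla X\ne0$.
3. On the wall $|\tilde x|\le h$, so $X\cdot n\,dl=\eta(q/L)(w'-b')\,|dq|\ge0$.
4. The shear $x\mapsto\tilde x$ preserves area, so $\nabla\cdot X=\partial_{\tilde x}[\eta(\tilde x/h)\,\partial_yG]$. This is supported in a set of area $\lesssim hL$ on which $s\gtrsim L$. There $|\nabla\cdot X|\lesssim1/L$ and $|\nabla(\nabla\cdot X)|\lesssim1/(hL)$.

*Momentum balance.* Up to a constant, $P=\int(j-v\rho e_x)\cdot X$. Equations (2), (3) and (9), with the reference flow $A$, give

$$\dot P=\int\big[\Pi+A\otimes m+m\otimes A+\rho\,A\otimes A\big]:\nabla X+\int\Big[\tfrac12\rho^2\,\nabla\!\cdot\!X+\tfrac14\nabla\rho\cdot\nabla(\nabla\!\cdot\!X)\Big]+\oint p\,X\cdot n. \tag{12}$$

The wall term is non-negative by property 3. The main term is $\int W\otimes W:\nabla X$. Since $W$ is divergence-free, irrotational and tangent to the wall,

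$$\int W\otimes W:\nabla X=\frac12\oint|W|^2X\cdot n+\frac12\int|W|^2\,\nabla\cdot X.$$

The boundary integrand is non-negative. On the polar cap $|x|\le r$ we have $q\le r$, hence $X\cdot n\,dl=|dx|$. There also $|n_x/n_y|=\varepsilon^2|x|/y\le2/\sqrt3$, so $n_y^2\ge3/7$. Therefore

$$\frac12\oint|W|^2X\cdot n\ge\tfrac37\,\varepsilon^2v^2r=\tfrac37F. \tag{13}$$

This is the suction that the wall cannot provide.

*Remaining terms.* Suppose $E\le\beta FL$ with $\beta\le1$. On the support of $X$ we have $\int|A|^2\lesssim FL$ and $|A|^2+|1-\rho_F|\lesssim F/(s+F)$. By (8) and properties 1 and 4,

$$\int\big(|\Pi|+|A||m|\big)|\nabla X|\lesssim\frac{E+\sqrt{EFL}}L\lesssim\sqrt\beta\,F,$$

$$\int|\rho-1||A|^2|\nabla X|\lesssim\sqrt\beta\,F+\frac{F^2}L\ln\frac LF,$$

$$\int\big(\rho^2+|W|^2\big)|\nabla\cdot X|\lesssim h+\frac EL\le(\delta+\beta)F,$$

$$\int|\nabla\rho|\,|\nabla(\nabla\cdot X)|\lesssim\Big(\frac E{hL}\Big)^{1/2}+\frac E{hL}\lesssim\sqrt\beta\,F.$$

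Thus $\dot P\ge F\,[\frac37-C(\delta+\sqrt\beta+K_0^{-1/2})]$ with $C$ absolute. Choose $\delta$ and $\beta$ small, and then $K_0$ large. ∎

By (8), the same functional satisfies

$$|P|\lesssim L\,E^{1/2}\qquad\text{whenever }E\le FL. \tag{14}$$

### 3.4 Vortex clustering

Energy alone does not establish clustering, since sound or tight vortex pairs could carry it. The next lemma extracts a net charge from a large rotational current.

**Lemma 3.** *Let $\ell\le d$ and $E\lesssim\Gamma^2=F\ell$. Let $\Sigma$ be smooth, vanish on the wall and be supported in $2F\le s\lesssim\ell$. Suppose that*

$$|\nabla^k\Sigma|\lesssim\Gamma\ell^{-k}\quad(k=0,1,2),\qquad -\int m\cdot\nabla^\perp\Sigma\gtrsim\Gamma^2.$$

*If $F/\ell$ is small enough in terms of the implied constants, there is a disc $B_a\subset\Omega$ of radius $\asymp\ell$ with $\Sigma(a)\ne0$ and $N(B_a)\,\mathrm{sgn}\,\Sigma(a)\gtrsim\Gamma$.*

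*Proof.* On the region $s\lesssim\ell$, the $L^2$ norms of $\rho-1$, $u$ and $(\nabla-iu)\Psi$ are $\lesssim\Gamma$. By (7) the same holds for $\nabla\Psi$, and hence for $\hat\jmath$, because $|\hat\jmath|\le2|\nabla\Psi|$. From (4),

$$|\hat\jmath-u-m|\lesssim|\rho-1|\,\big(|(\nabla-iu)\Psi|+|u|\big).$$

Moreover $\int u\cdot\nabla^\perp\Sigma=0$, since $u$ is irrotational on the support of $\Sigma$. Replacing $m$ by $\hat\jmath$ therefore costs $\lesssim\Gamma^3/\ell=(F/\ell)^{1/2}\Gamma^2$, and so

$$-\int\hat\jmath\cdot\nabla^\perp\Sigma\gtrsim\Gamma^2.$$

For small $\gamma$ put $\Sigma_1=\Sigma\,[1-\eta(\Sigma/\gamma\Gamma)]$. Let $\bar\Sigma$ be $\Sigma$ truncated at the levels $\pm2\gamma\Gamma$. Then

$$\|\nabla(\Sigma-\Sigma_1)\|^2\lesssim\int\nabla\bar\Sigma\cdot\nabla\Sigma=-\int\bar\Sigma\,\nabla^2\Sigma\lesssim\gamma\Gamma^2.$$

The support of $\Sigma_1$ lies at distance $\gtrsim\gamma\ell$ from the wall, and $|\nabla^2\Sigma_1|\lesssim\Gamma/(\gamma\ell^2)$ for all second derivatives.

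Let $\Sigma_2$ be the average of $\Sigma_1$ over discs of radius $\gamma^2\ell$. For small $\gamma$, such discs centred in the support of $\Sigma_1$ lie in $\Omega$, and $\|\nabla(\Sigma_1-\Sigma_2)\|\lesssim\gamma\Gamma$. Fixing $\gamma$ small and using Stokes' theorem,

$$\Gamma^2\lesssim-\int\hat\jmath\cdot\nabla^\perp\Sigma_2=\frac2{\gamma^4\ell^2}\int\Sigma_1(a)\,N(B_a)\,d^2a.$$

Since $\int|\Sigma_1|\lesssim\Gamma\ell^2$, some centre $a$ has the required property. ∎

*Proof of Theorem 1.* Condition (6) gives $E(0)\le\Gamma^2/K$, $F/\ell\le1/K$ and $r/F\le1/K$. We choose $K$ last.

**(a)** Lemma 1 with $L=\ell$ and Gronwall's inequality give $E\lesssim\Gamma^2$ throughout $[0,t]$.

Now take $L=\ell/\theta$, with $\theta$ fixed and so small that $E\le\beta FL$ on $[0,t]$. Lemma 2 gives

$$P(t)-P(0)\ge c_0Ft=c_0\Gamma\ell.$$

By (14), $|P(0)|\lesssim L\Gamma K^{-1/2}$. Hence $P(t)\gtrsim\Gamma\ell$, and (14) yields $E(t)\gtrsim\Gamma^2$.

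**(b)** The density term in $P(t)$ is $\lesssim\Gamma\sqrt{FL}\le K^{-1/2}\Gamma L$. By (8) and (11), replacing $X$ by $\nabla^\perp G$ has a cost of the same order.

Let $G_\nu=G\,[1-\eta(x/\nu L)]$. The gradient of $G-G_\nu$ is bounded and is supported on an area $\lesssim\nu L^2$. Replacing $G$ by $G_\nu$ thus costs $\lesssim\nu^{1/2}\Gamma L+\Gamma^2$, where $\Gamma^2\le K^{-1/2}\Gamma\ell$. For $\nu$ fixed and small, and $K$ large,

$$\int m\cdot\nabla^\perp G_\nu\gtrsim\Gamma\ell.$$

For large $K$, $G_\nu$ vanishes for $s\le2F$. It also vanishes on the wall, because $w\le2\sqrt{rL}\le\nu L$ for $q\le 2L$. Lemma 3 with $\Sigma=-(\Gamma/\ell)G_\nu$ gives the upper cluster. Applying this to the reflected solution $\Psi(x,-y,t)$ gives the lower one.

**(c)** The sign follows from an energy balance of Josephson–Anderson type [18]: the wake gains energy when vorticity crosses potential streamlines.

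Take a new small $\theta$, and put $L=\ell/\theta$, $\lambda=\theta\ell$ and $Z=A-A_L$. Expanding the squares gives the exact relation

$$E_L=E+\int Z\cdot m-\int(\rho-\rho_F)\,Z\cdot A_L+\text{const}.$$

By Lemma 1, $|E_L(t)-E_L(0)|\lesssim FL\,t/\tau_L=\theta^{1/2}\Gamma^2$. Since $\|Z\cdot A_L\|\lesssim F$, the density term is $\lesssim K^{-1/2}\Gamma^2$ at both times. By (8), the other initial terms are $\lesssim(\theta K)^{-1/2}\Gamma^2$.

Next, $\|A-A_\lambda\|\lesssim\theta^{1/2}\Gamma$. By (7) and the first inequality of (8), $|\int(A-A_\lambda)\cdot m|\lesssim\theta^{1/4}\Gamma^2$. Altogether, at time $t$,

$$-\int(A_\lambda-A_L)\cdot m=E(t)+O\big(\theta^{1/4}+(\theta K)^{-1/2}\big)\Gamma^2.$$

By (a), the right side is $\gtrsim\Gamma^2$ for $\theta$ small and $K$ large. Finally,

$$A_\lambda-A_L=\nabla^\perp\Sigma,\qquad \Sigma=vS\,[\eta(s/L)-\eta(s/\lambda)],$$

and $\Sigma$ has the sign of $y$. Lemma 3 gives the claim. If the initial state is even in $y$, uniqueness preserves this symmetry, and the mirror disc has the opposite charge.

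**(d)** Apply the Cauchy–Schwarz inequality to (4) and integrate over centres. This gives

$$\int N(B_a)^2\,d^2a\lesssim\ell^2\int_{s\lesssim\ell}|\hat\jmath|^2\lesssim\ell^2\Gamma^2.\qquad∎$$

### 3.5 Role of obstacle size, speed and ellipticity

**Cluster size.** Take $L=CF$, with $C$ large enough that $\rho_L\ge1/2$. With the wall cutoff $\vartheta$ and the single-valued phase $\Phi_L$ of Appendix A, set

$$\Psi(0)=\vartheta\sqrt{\rho_L}\,e^{i\Phi_L}.$$

This state has no vortices. The wall layer contributes $\lesssim d$ to $E_L$, the phase contributes $\lesssim F^2$, and $\|\nabla\rho_L\|\lesssim1$. Hence $E(0)\lesssim F^2+d$, which is $\lesssim F^2$ when $d\ge v^{-4}$.

The window (6) is then non-empty whenever $C'/\varepsilon\le v\le1/C'$, for an absolute constant $C'$. The lower limit is a fixed multiple of the critical velocity estimated in [5]. At the end of the window, each pole has a cluster with

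$$|N|\gtrsim vd\,\min(1,\varepsilon^2v^3). \tag{15}$$

This bound grows with size, speed and ellipticity, the three trends reported in [5]. It saturates at the order of the superfluid Reynolds number $vd/\kappa$.

**Comparison with a circle.** For a circular obstacle, (10) holds with the uncut potential flow $W$ and its Bernoulli density $\rho_W$ as reference. Then $R=0$, $\|\nabla W\|_\infty\lesssim v/d$ and $\|W\cdot\nabla\rho_W\|\lesssim v^3$. Gronwall's inequality gives $E(t)\lesssim E(0)+v^4d^2$ for $t\lesssim d/v$.

If $E(0)\lesssim d$, then $E/(v^2d^2)\lesssim F^{-1}+v^2\ll1$. A circle of the same size and speed thus forms no wake of classical strength in this time.

**Late times.** Let $F\ge K_0$ and $L=\ell_*/K_0\ge K_0F$. Suppose $E\le\beta'FL$, with $\beta'\le\beta$, throughout an interval of length $\tau_L$. Lemma 2 and (14) give $c_0F\tau_L\lesssim\sqrt{\beta'}\,F\tau_L$, so $\beta'\gtrsim1$.

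For *every* solution, therefore, each interval of length $\tau_L$ contains a time at which $E\gtrsim F\ell_*$. The flow can never settle back to potential flow.

## 4. Results: Three-Dimensional Wakes

Let $\sigma$ be the distance from the $x$ axis, and take the obstacle to be the oblate spheroid $\varepsilon^2x^2+\sigma^2\le d^2$. A disc $B$ in the $(x,\sigma)$ half-plane generates a solid torus. We define $N(B)$ as the azimuthal average of the charge (4) of its cross-sections.

All volume and surface integrals, including $H$, $E$ and $D$, are now divided by the rim length $2\pi d$. The solution need not be axisymmetric.

**Theorem 3.** *With these conventions, and new constants, Theorems 1 and 2 hold for every strong solution that exists on the time interval concerned, with the rim in place of the poles. In particular, a torus along the rim is threaded, on azimuthal average, by a net number $\gtrsim\Gamma(t)$ of vortex lines of the classical orientation.*

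*Proof.* Put $\zeta=\sigma+ix$, let $s$ be the distance to the focal circle, and replace $\nabla^\perp$ by $(d/\sigma)(-\partial_\sigma,\partial_x)$. Let $\mu=\mathrm{Re}\,\mathrm{arccosh}(\zeta/f)$, so that the wall is $\mu=\mu_0$ with $\cosh\mu_0=d/f\le2/\sqrt3$. The potential flow is given by [17]

$$S=\frac{\sigma^2}{2d}\Big(1-\frac{I(\mu)}{I(\mu_0)}\Big),\qquad I(\mu)=\int_\mu^\infty\mathrm{sech}^3\mu'\,d\mu'.$$

Here $1\lesssim I(\mu_0)\le\pi/4$, so $\nabla\varphi$ is a bounded multiple of the flow due to the focal disc moving at unit speed. Away from its rim, that flow is smooth up to either face and decays as $d^3s^{-3}$.

Near the rim, $|\nabla^k\mu|\lesssim d^{-1/2}s^{1/2-k}$, and $\varphi$ vanishes on the plane $x=0$ outside the disc. Hence (5) holds for $\varphi$ everywhere and for $S$ where $s\le d/4$, which is all we use. On the wall,

$$|W|=\frac{\varepsilon v\,n_\sigma}{2I(\mu_0)\cosh^3\mu_0}\ge0.4\,\varepsilon v\,n_\sigma.$$

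The identities (2), (3), (10) and (12) do not depend on the dimension. Near the rim, the normalized volume element is comparable to $dx\,d\sigma$ averaged over azimuth. At infinity, the faster decay compensates for the extra dimension. The estimates in Lemma 1 and Appendix B are therefore unchanged.

In Lemma 2 we multiply the planar field $X$ by $d/\sigma$. Its divergence is multiplied by the same factor, and (13) holds with an extra factor $0.16$. The gradient gains terms of size $1/d\le1/L$, which do not vanish for $s\le2F$. Replacing $A$ by $W$ in the main term then costs $\lesssim F^2/d\le F/K_0$, which is absorbed.

Finally, all test functions are axisymmetric. The normalized pairing of $\hat\jmath$ with $(d/\sigma)(-\partial_\sigma\Sigma,\partial_x\Sigma)$ is exactly the planar pairing for the azimuthal mean of $\hat\jmath$. Section 3.4 therefore applies with the averaged charge. ∎

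Restoring the rim length, the total wake energy is $\asymp d\,\Gamma^2$, and the total mean drag in Theorem 2 is $\asymp v^2d^2$.

## 5. Conclusion

The GPE forces a large, thin elliptical obstacle to create clusters of like-signed vortices. Their circulation and the wake energy follow the classical starting-vortex laws, up to constants independent of the quantum scales. For the formation stage of the wake, this turns the numerical analogy of [5] into a theorem, and adds growth exponents, the cluster bound (15) and two-sided bounds on the drag.

The results have limits. We treat a hard wall at small Mach number, and the constants are not optimized, so the small Gaussian obstacles simulated in [5] lie outside the proven range. In three dimensions, regularity of the solution is assumed. We have not proved the later loss of symmetry or the formation of a Bénard–von Kármán street.

## Appendix A. Solutions, balance laws and potential flow

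**Existence.** Let $\vartheta=1-\eta(\mathrm{dist}(\cdot,\partial\Omega))$ and $\chi=\Psi-\vartheta$. The operator $-\frac12\nabla^2+iv(t)\partial_x$ is self-adjoint on the fixed domain $H^2\cap H_0^1$. The remaining terms in the equation for $\chi$ are locally Lipschitz on that space. This gives unique local strong solutions.

On bounded time intervals, Lemma 1 and the first estimate of Appendix B bound $H$. Also $\frac d{dt}\|\chi\|\le C(1+\|\rho-1\|)$, so $\chi$ stays bounded in $H^1$. The constants in this argument may depend on the parameters.

In two dimensions, the Brezis–Gallouet inequality [19] then gives $\|\chi\|_\infty^2\le C\ln(2+\|\chi\|_{H^2})$. The equation and its time derivative give

$$\|\chi\|_{H^2}\le C(1+\|\partial_t\chi\|),\qquad \frac d{dt}\|\partial_t\chi\|\le C(1+\|\chi\|_\infty^2)(1+\|\partial_t\chi\|).$$

Together these exclude blow-up in finite time.

**Balance laws.** Equation (1) implies the continuity equation and

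$$(\partial_t-v\partial_x)j_k+\partial_l\Big[\mathrm{Re}(\partial_k\bar\Psi\,\partial_l\Psi)+\delta_{kl}\big(\tfrac12\rho^2-\tfrac14\nabla^2\rho\big)\Big]=0.$$

On the wall, $\rho$, $\nabla\rho$ and $j$ vanish, while $\nabla\Psi=n\,\partial_n\Psi$ and $\nabla^2\rho=2|\partial_n\Psi|^2$. The traction is therefore $p\,n$, and integration by parts gives (3). Similarly,

$$\dot H=-v\,\mathrm{Re}\int\nabla^2\bar\Psi\,\partial_x\Psi=vD.$$

These integrations by parts extend to $H^2$ by density, and they allow time-dependent $v$. The choice $X=u_L$ is justified by cutting off its stream function at a radius tending to infinity.

**Potential flow.** We have $S-y-i\varphi=\frac{\varepsilon}{\varepsilon-1}\big(\sqrt{\zeta^2-f^2}-\zeta\big)$, and $|\zeta^2-f^2|\asymp ds$ for $s\le d$. In the fluid, $s\ge d-f\ge r/2$, so $d/\varepsilon\lesssim\sqrt{ds}$. Differentiation, and expansion at infinity, now give (5).

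Define the compactly supported phase

$$\Phi_L=v\varphi\,[1-\eta(s/L)]\;\eta\big(|\zeta|L^{1/2}d^{-3/2}\big).$$

By (5), the polar regions and the far field each contribute $\lesssim FL$ to the square of the error. Thus

$$\|u_L-\nabla\Phi_L\|^2\lesssim FL,\qquad \|u_L-\nabla\Phi_L\|_\infty\lesssim(F/L)^{1/2}. \tag{A.1}$$

## Appendix B. Acceleration from rest

We prove Theorem 2. The ground state is admissible for small $v_0$, since its energy is at most that of $\vartheta$, which is $\lesssim d$.

Take $L=\alpha d$, so that $\tau=\tau_L$ and $FL=\alpha v^2d^2$. We write $o(v^2d^2)$ for terms bounded by $C_\alpha v\cdot v^2d^2$, and we choose $v_0$ after $\alpha$. By (5),

$$\|u_L\|+\|\nabla\Phi_L\|\lesssim vd,\qquad \|u_L\|_\infty\le C_\alpha v,\qquad \|\rho_L-1\|\le C_\alpha v^2d,\qquad \|\Phi_L\|\le C_\alpha vd^2.$$

Write $g$ for $g(t/\tau)$. Let $E^g$ and $m^g$ be defined with the instantaneous reference fields $gu_L$ and $\rho^g=1+g^2(\rho_L-1)$. Then $E^g(-\tau)=H(-\tau)$, and $E^g=E_L$ for $t\ge0$. The calculation of Lemma 1 gives

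$$\dot E^g=O\Big(\frac{E^g+FL}\tau\Big)-\dot g\int u_L\cdot m^g-2g\dot g\int(\rho_L-1)(\rho-\rho^g). \tag{B.1}$$

**A first estimate.** By (8), $|\dot E^g|\lesssim(E^g+v^2d^2)/\tau$, so $E^g\lesssim v^2d^2$ during the ramp. Lemma 1 at the scale $d/K$ extends this bound to $[0,T]$. In particular $\|\rho-1\|\lesssim vd$ throughout.

**The potential part averages out.** Since $\int A_L\cdot\nabla\Phi_L=0$, the continuity equation gives

$$\int m^g\cdot\nabla\Phi_L=\frac d{dt}\int(\rho-1)\Phi_L-g\int(\rho-1)\,A_L\cdot\nabla\Phi_L.$$

The last term is $o(v^2d^2)$, and $\int(\rho-1)\Phi_L=(d/v)\,o(v^2d^2)$. Integrating by parts in time, for $-\tau\le t\le0$,

$$\Big|\int_{-\tau}^t\dot g\int m^g\cdot\nabla\Phi_L\Big|+\Big|\frac1T\int_0^T\!\!\int m_L\cdot\nabla\Phi_L\Big|=o(v^2d^2). \tag{B.2}$$

For the rest of $u_L$, (8) and (A.1) give

$$\Big|\int(u_L-\nabla\Phi_L)\cdot m^g\Big|\lesssim\sqrt{FL\,E^g}+o(v^2d^2). \tag{B.3}$$

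**Energy after the ramp.** The last term of (B.1) integrates to $o(v^2d^2)$. Using (B.2) and (B.3), we obtain

$$E^g(t)\lesssim\alpha v^2d^2+\frac1\tau\int_{-\tau}^tE^g\,dt'.$$

Gronwall's inequality and Lemma 1 give $E(0)\lesssim\alpha v^2d^2$, with a constant independent of $\alpha$. Thus $F+E(0)/F\lesssim(v^2+\alpha)d$.

Since $\varepsilon^4v^6\ge1$, we have $\ell_*=d$, while $\ell(T)=d/K$. Hence (6) holds on $[T/2,T]$ for small $\alpha$ and $v_0$, and Theorem 1 gives the energy and the clusters.

**Drag.** For $t\ge0$,

$$H=E_L+\int u_L\cdot m_L+\int(\rho-1)\big(\tfrac12|u_L|^2+\rho_L-1\big)+\text{const}.$$

The third term is $o(v^2d^2)$. The second is $O(\sqrt\alpha\,v^2d^2)$ at $t=0$ by (8). Its mean over $[0,T]$ has the same bound, by (B.2) and (B.3).

For the first term, $E_L(0)\lesssim\alpha v^2d^2$. By Theorem 1(a) and Lemma 1, the mean of $E_L$ over $[0,T]$ is $\asymp v^2d^2$, uniformly for small $\alpha$. Fixing $\alpha$ small and using $\dot H=vD$,

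$$\tfrac12\,vT\bar D=\frac1T\int_0^T\big[H(t)-H(0)\big]\,dt\asymp v^2d^2.$$

Since $vT\asymp d$, this gives $\bar D\asymp v^2d$. ∎
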